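\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[inline]{enumitem}
\setlist{noitemsep}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\bs}{\bar\sigma}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bt}{\bar\tau}
\title{Minimum-Weight Three-in-a-Tree in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chudnovsky and Seymour~[{\em Combinatorica}~2010] showed how to decide in
polynomial time whether three given vertices of a graph lie in an induced
tree, and Lai, Lu, and Thorup~[STOC~2020] reduced the time to near linear.
Both algorithms rest on a structure theorem for the graphs that have no such
tree, and neither controls the size of the tree when there is one.

We solve the optimization problem. For arbitrary nonnegative vertex weights,
a minimum-weight induced tree containing three given vertices can be found
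deterministically in $O(n^5\log n)$ time. To our knowledge no polynomial-time
algorithm was known even for unit weights. It follows that a smallest theta
of a graph can be found in polynomial time. The algorithm is Dijkstra's
algorithm on triples of vertices. It is correct because an optimal tree can
be grown from its leaves, one vertex at a time, so that every intermediate
triple of paths is itself optimal. The proof uses no structure theorem, so it
is also a short new proof that three-in-a-tree is in~P.
\end{abstract}

\section{Introduction}

Let $G$ be a simple undirected graph with $n$ vertices and $m$ edges, in
which each vertex $v$ has a weight $w(v)\ge0$. The {\em three-in-a-tree}
problem asks whether some induced subgraph of $G$ is a tree containing three
given terminals. It was solved in $O(mn^2)$ time by Chudnovsky and
Seymour~\cite{CS} and in $O(m\log^2n)$ time by Lai, Lu, and
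Thorup~\cite{LLT}. The {\em minimum-weight three-in-a-tree} problem asks for
such a tree of least total weight. We show that it is tractable as well.

\begin{thm}\label{thm:main}
The minimum-weight three-in-a-tree problem on an $n$-vertex graph with
nonnegative vertex weights can be solved deterministically in $O(n^5\log n)$
time.
\end{thm}

The algorithm only adds and compares weights, so it is strongly polynomial.

\subsection{Significance of the optimization problem}

For induced subgraphs, finding a smallest copy tends to be harder than
detecting one. A shortest odd hole~\cite{CSS} and a shortest even
hole~\cite{CL,CLL} each needed a separate algorithm after detection had been
settled. Three-in-a-tree is a general detection tool to which many other
problems reduce~\cite{CS,LLT}, but it has had no optimizing counterpart.
Derhy and Picouleau~\cite{DP} found a smallest tree when $G$ is
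triangle-free. In that case every minimal connected induced subgraph
containing the terminals is already a tree.

Triangles change the nature of the problem. A lightest connected subgraph may
consist of a triangle and three paths, and may be far lighter than every
induced tree. On a line graph with one added vertex, the problem includes
finding three disjoint paths of least total length between two given triples.
So the legs of an optimal tree need not be shortest paths. One also cannot
optimize separately over each possible branch vertex, since it is NP-hard
even to decide whether three given vertices lie on an induced
path~\cite{Bienstock,DP}.

\subsection{Implications}

A {\em theta} is an induced subdivision of $K_{2,3}$. Detecting thetas was
the first application of three-in-a-tree~\cite{CS}. Pyramids and beetles,
defined in~\S\ref{sec:apps}, arise in the detection of odd and even holes.
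The reductions of Lai, Lu, and Thorup preserve weights, which gives the
following.

\begin{thm}\label{thm:apps}
In an $n$-vertex $m$-edge graph with nonnegative vertex weights, a
minimum-weight theta, pyramid, and beetle can be found, or shown not to
exist, in $O(mn^7\log n)$, $O(mn^6\log n)$, and $O(m^2n^5\log n)$ time,
respectively.
\end{thm}

We know of no earlier polynomial-time algorithm for a smallest theta or
beetle. For unweighted pyramids we claim no novelty, as the detection
algorithm of Chudnovsky et al.~\cite{CCLSV} already works through a smallest
pyramid.

\subsection{Other related work}

With $k$ terminals, the decision problem is NP-complete when $k$ is part of
the input~\cite{DP} and W[1]-hard with parameter $k$~\cite{GSSS}. It is
polynomial on graphs of girth at least $k$~\cite{DPT,LT}. Deciding whether
four terminals lie in an induced tree with at most one branch vertex is
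NP-complete~\cite{DPT}. For paths that are only required to be disjoint, Zhao
and Xiao~\cite{ZX} recently minimized the total length in polynomial time for
any fixed number of terminal pairs.

\subsection{Techniques}

We grow three induced paths from the terminals. For each triple of last
vertices we keep only the lightest partial solution. The danger is that the
kept solution touches the rest of the optimal tree, while a discarded one
does not. We show that this never happens if the three legs are advanced in
the right order.

The order comes from a {\em schedule}, which assigns times to vertices. It
plays the part of the potentials that certify a minimum-cost flow, as in
Suurballe's algorithm~\cite{Suurballe}. Induced paths conflict through
adjacency rather than through shared vertices, and adjacency is not
transitive, so there is no flow network from which to take potentials. We
obtain the schedule as a fixed point of a system with both minima and maxima,
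and we analyze it by exchanging parts of paths. Each conflict met during an
exchange either behaves exactly like a shared vertex of a flow or yields a
better tree with a different branch vertex. The schedule appears only in the
analysis.

Two more ingredients have precedents. Advancing several paths along a common
order is the method of Fortune, Hopcroft, and Wyllie~\cite{FHW} for acyclic
digraphs, and Cao, Qi, and Wang~\cite{CQW} use shifted distance functions to
coordinate disjoint shortest paths. Keeping one cheapest partial solution per
state is also the basis of~\cite{ZX}.

\subsection{Road map}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:char} states
our characterization and the algorithm, and reduces both to two lemmas. These
are proved in Sections~\ref{sec:prefix} and~\ref{sec:exist}.
Section~\ref{sec:apps} proves Theorem~\ref{thm:apps}, and
Section~\ref{sec:end} lists what remains open.

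\section{Background}\label{sec:background}

\subsection{Preliminaries}

We identify a vertex set with the subgraph it induces. We write $X+v$ and
$X-v$ for adding and deleting a vertex, and $w(X)$ for the total weight of
$X$. Two disjoint sets are {\em adjacent} if an edge joins them.

By attaching a new leaf to each terminal, we may assume that the terminals
$t_1,t_2,t_3$ are pairwise nonadjacent vertices of degree one.
Following~\cite{LLT}, a {\em sapling} is an induced tree containing them. We
also assume that all weights are positive and that distinct vertex sets have
distinct weights. This is achieved by adding $\varepsilon2^i$ to the weight
of the $i$-th vertex for a small enough $\varepsilon>0$. The algorithm
simulates it by breaking ties lexicographically. If a sapling exists, then
the lightest one is unique and its only leaves are the terminals. A sapling
with exactly three leaves has one vertex of degree three, its {\em center}.

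A {\em linkage} consists of three induced paths, starting at $t_1,t_2,t_3$,
that are pairwise disjoint and nonadjacent. The last vertex of each path is
its {\em tip}. For a vertex $x$ on such a path $P$, let $P[x]$ be the part of
$P$ from its terminal to $x$. For a vertex $c$, a {\em $c$-linkage} is a
linkage that avoids $c$ and in which only tips may be adjacent to $c$.

\subsection{Finding a sapling in a vertex set}

The next observation is standard; compare~\cite[Lemma~2.1]{LLT}.

\begin{lem}\label{lem:find}
\begin{enumerate*}[label=(\arabic*)]
\item Let $R$ be an induced path between two terminals. Let $D$ be a
connected set that contains the third terminal and is disjoint from and
adjacent to $R$. Suppose that there is no vertex of $D$ whose neighbors in
$R$ are exactly two adjacent vertices. Then $R\cup D$ contains a sapling. If
only one vertex of $R$ has neighbors in $D$, then that vertex can be taken as
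the center.
\item Every connected triangle-free set containing the terminals contains a
sapling.
\end{enumerate*}
\end{lem}

\begin{proof}
Take a shortest path in $D$ from the third terminal to a vertex $z$ with a
neighbor in $R$, and add it to $R$. If $z$ has one neighbor in $R$, then this
is a sapling centered at that neighbor. Otherwise the first and last
neighbors of $z$ on $R$ are nonadjacent, and deleting the vertices between
them leaves a sapling. For Statement~2, let $R$ be an induced $t_1t_2$-path
in the set, and let $D$ be the component of the remainder that contains
$t_3$.
\end{proof}

\section{Our characterization}\label{sec:char}

\begin{thm}\label{thm:sweep}
Let $T$ be the lightest sapling of $G$ and let $c$ be its center. There are
$c$-linkages
\[
\{t_1,t_2,t_3\}=L_0\subset L_1\subset\dots\subset L_N=T-c,
\]
each with one more vertex than the previous one, such that every $L_j$ is the
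lightest $c$-linkage with its tips.
\end{thm}

A $c$-linkage whose tips are in $T$ contains no neighbor of $c$ outside $T$.
In proving Theorem~\ref{thm:sweep} we may therefore delete those neighbors.
{\em In the definitions and lemmas of Sections~\ref{sec:char}--\ref{sec:exist},
$T$ is the lightest sapling and its center $c$ has degree three in $G$.}

The {\em legs} of $T$ are the three paths of $T-c$. A vertex is {\em inner}
if it is a nonterminal vertex of a leg, and {\em outer} if it is not in $T$.
Every neighbor in $T$ of an outer vertex is inner. For $q\in T-c$, let $q^+$
be the next vertex of $T$ towards $c$. For inner $q$, let $q^-$ be the
previous vertex of its leg. Let $T_y$ be the path of $T$ from $y$ to $c$.

\subsection{Two major lemmas and our algorithm}

A {\em schedule} gives a real number $\sigma(y)$ to each nonterminal
$y\in T$, a number $\alpha(v)$ to each inner or outer vertex $v$, and a
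number $\tau(v)$ to each $v\ne c$, subject to the following {\em
Conditions~S}:
\begin{enumerate}[label={\em S\arabic*:},ref=S\arabic*,leftmargin=*]
\item\label{S1} $\sigma(c)=0$; $\tau(q)=\sigma(q^+)$ for each $q\in T-c$; and
$\sigma(q)+w(q)=\alpha(q)\le\tau(q)$ for each inner~$q$.
\item\label{S2} $\alpha(v)\le\tau(u)+w(v)$ for each outer $v$ and each
neighbor $u$ of $v$.
\item\label{S3} For each outer $v$, $\tau(v)$ is the maximum of $\alpha(v)$
and the numbers $\sigma(y)$ over the neighbors $y\in T$ of $v$.
\item\label{S4} $\alpha(q)\le\alpha(v)$ for each inner $q$ and each outer
neighbor $v$ of $q^+$.
\end{enumerate}
One can picture three travelers who walk along the legs and meet at $c$ at
time $0$. A traveler starts towards $q$ at time $\sigma(q)$, arrives at time
$\alpha(q)$, and leaves at time $\tau(q)$. Each of the three functions
increases strictly along each leg.

\begin{lem}\label{lem:prefix}
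Suppose that a schedule is given. Let $L\subseteq T-c$ be a linkage and let
$\theta\le0$ be such that $\sigma\le\theta$ on the inner vertices of $L$ and
$\sigma\ge\theta$ on $T\setminus L$. Then $L$ is the lightest linkage with
its tips.
\end{lem}

\begin{lem}\label{lem:exist}
A schedule exists.
\end{lem}

\noindent\fbox{\em Algorithm~A}
\begin{enumerate}[label={\em Step~A\arabic*:},leftmargin=*]
\item For each nonterminal vertex $c$ of the input graph, start a queue with
the linkage $\{t_1,t_2,t_3\}$ and repeat the following until the queue is
empty.
\begin{enumerate}[label=(\alph*)]
\item Extract the lightest linkage $H$. If a linkage with the same triple of
tips was already extracted for this $c$, then skip (b) and (c).
\item If $c$ is adjacent to all three tips, then record the sapling $H+c$.
\item Insert each $c$-linkage obtained by appending one vertex to a path
of~$H$.
\end{enumerate}
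\item Output the lightest recorded sapling. If none was recorded, then report
that there is no sapling.
\end{enumerate}

\subsection{Reducing Theorems~\ref{thm:main} and~\ref{thm:sweep} to
Lemmas~\ref{lem:prefix} and~\ref{lem:exist}}

\begin{proof}[Proof of Theorem~\ref{thm:sweep}]
Take a schedule and list the inner vertices in nondecreasing order of
$\sigma$. Let $L_j$ consist of the terminals and the first $j$ vertices of
the list. It is a $c$-linkage, because $\sigma$ increases along each leg.
The claim is trivial for $L_0$. For $j\ge1$, apply Lemma~\ref{lem:prefix}
with $\theta$ equal to the value of $\sigma$ at the $j$-th vertex.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every recorded set is a sapling. Suppose that a sapling exists, and consider
the run of Step~A1 for the center $c$ of the lightest sapling $T$. Whenever
$L_j$ is extracted and not skipped, $L_{j+1}$ is inserted. By induction,
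until $L_j$ is extracted the queue contains some $L_i$ with $i\le j$. So
nothing heavier than $L_j$ is extracted before it, and by
Theorem~\ref{thm:sweep} it is not skipped. Hence $T=L_N+c$ is recorded.

For the running time, fix $c$. Linkages are extracted in order of increasing
weight. Among the linkages with given tips that are generated by extending a
given one of the three paths, the first is therefore the lightest, and we
insert only that one. So there are $O(n^3)$ insertions and extractions. With
each linkage we store its characteristic vector and the number of neighbors
that each vertex of $G$ has in it. These are computed from the parent linkage
in $O(n)$ time, and they identify all extensions in $O(n)$ time. A queue
operation makes $O(\log n)$ comparisons, each taking $O(n)$ time including
the tie-breaking. This is $O(n^4\log n)$ time for each $c$.
\end{proof}

\subsection{Truncated weights}

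Both major lemmas use the following device, which needs only
Condition~\ref{S1}. Fix $\theta\le0$ and write $\bs=\min(\sigma,\theta)$,
$\ba=\min(\alpha,\theta)$, and $\bt=\min(\tau,\theta)$. Let
\[
\bar w(v)=
\begin{cases}
w(v)&\text{if $v$ is outer,}\\
\ba(v)-\bs(v)&\text{if $v$ is inner,}\\
0&\text{if $v$ is $c$ or a terminal,}
\end{cases}
\qquad\text{and}\qquad
\kappa(X)=\bar w(X)-\bar w(T)+\theta .
\]
Thus the part of $T$ traveled after time $\theta$ is free of charge. Note
that $0\le\bar w\le w$.

\begin{lem}\label{lem:trunc}
\begin{enumerate*}[label=(\arabic*)]
\item If $\kappa(X)\le\theta$, then $X$ contains no sapling other than $T$.
If $\kappa(X)<\theta$, then $X$ contains no sapling.
\item $\bar w(T_y)\le\theta-\bs(y)$ for each nonterminal $y\in T$.
\end{enumerate*}
\end{lem}

\begin{proof}
Weights were lowered only on $T$. So each sapling $T'\ne T$ has
$\bar w(T')-\bar w(T)\ge w(T')-w(T)>0$, which gives Statement~1.
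Statement~2 follows by summing $\bar w(q)\le\bs(q^+)-\bs(q)$ along $T_y$.
\end{proof}

\section{Proving Lemma~\ref{lem:prefix}}\label{sec:prefix}

Let $A=T\setminus L$. It is connected, contains $c$, and has $\bar w(A)=0$.
An inner vertex $q$ of $L$ that is not a tip has
$\alpha(q)\le\sigma(q^+)\le\theta$. Hence $\bar w$ differs from $w$ only on
$A$, the terminals, and the tips of $L$. Assume for contradiction that $H^*$
is a lighter linkage with the same tips. Then
$\bar w(H^*)<\bar w(L)=\bar w(T)$, that is, $\kappa(H^*)<\theta$.

A path of a linkage is {\em anchored} if its tip is adjacent to $A$. A {\em
state} $(H,P)$ is a linkage $H$ with a distinguished path $P$ such that $H$
avoids $A$, only tips of $H$ may be adjacent to $A$, and the two paths other
than $P$ are anchored. A {\em position} $(H,P,v)$ is a state together with a
nonterminal $v\in T$ that has a neighbor on $P$ and satisfies
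$\kappa(H)<\bs(v)$.

Positions exist. Cut each path of $H^*$ at its first vertex adjacent to $A$,
let $P$ be any of the three paths, and let $v\in A$ be a neighbor of its tip.
Choose a position $(H,P,v)$ with as few outer vertices in $H$ as possible,
then with $v$ as close to $c$ in $T$ as possible, and then with $P$ as short
as possible. The only neighbor of $v$ on $P$ is then the tip of $P$. It
follows that $v\notin H$.

\medskip\noindent
Claim: {\em No state $(H',Q)$ with fewer outer vertices than $H$ has
$\kappa(H')<\bt(u)$, where $u$ is the tip of~$Q$.}

Take a counterexample with the fewest outer vertices. If $u$ is outer and
$\tau(u)=\alpha(u)$, then by Condition~\ref{S2} deleting $u$ gives a smaller
counterexample. Otherwise, by Condition~\ref{S1} or~\ref{S3}, $u$ has a
neighbor $y\in T$ with $\sigma(y)=\tau(u)$. Then $(H',Q,y)$ is a position,
contrary to the choice of $H$. This proves the claim.

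\medskip\noindent
Case~1: {\em $P$ is anchored.} Each outer tip $x$ of $H$ has
$\alpha(x)<\theta$. Otherwise $\kappa(H)<\ba(x)$, and by Condition~\ref{S2}
deleting $x$ gives a state that contradicts the claim. So no tip is adjacent
to two adjacent vertices $q,q^+$ of $A$. For an outer tip this follows from
Condition~\ref{S4} and $\alpha(q)>\theta$, and for a tip in $T$ it holds
because $T$ is a tree. Only tips are adjacent to $A$, and the tips are
pairwise nonadjacent. Thus $H\cup A$ is connected and triangle-free. As
$\kappa(H\cup A)<\theta$, this contradicts Lemmas~\ref{lem:find}(2)
and~\ref{lem:trunc}(1).

\medskip\noindent
Case~2: {\em $P$ is not anchored.} Then $v$ is an inner vertex of $L$, and
\begin{equation}\label{eq:plusv}
\kappa(H+v)<\ba(v)\le\bs(v^+)\le\theta .
\end{equation}
If $v$ has no neighbor on the other two paths, then $(H+v,P+v,v^+)$ is a
better position. If $v$ has neighbors on both, then $H+v$ contains a sapling
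centered at $v$, contradicting Lemma~\ref{lem:trunc}(1). So $v$ has neighbors
on exactly one of them, say $P'$. Let $P''$ be the third path, let $s$ be the
first neighbor of $v$ on $P'$, and let $R=(P+v)\cup P'[s]$. This is an
induced path between two terminals.

We first exchange the ends of $P$ and $P'$. If $s$ is the only neighbor of
$v$ on $P'$, then let $P^*$ be the possibly empty part of $P'$ after $s$.
Otherwise let $P^*$ be the part of $P'$ from the last neighbor of $v$ to the
tip. The set $D=P^*\cup A\cup P''$ is connected, is disjoint from and
adjacent to $R$, and has no neighbors in $R$ other than $v$ and $s$.
By~\eqref{eq:plusv}, $R\cup D$ contains no sapling. So by
Lemma~\ref{lem:find}(1) some vertex of $D$ is adjacent to both $v$ and $s$.
Therefore one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item the neighbors of $v$ on $P'$ are exactly $s$ and its successor;
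\item $s$ is the tip of $P'$, $v^+\in A$, and $s$ is adjacent to $v^+$.
\end{enumerate}
In both cases $s$ has two neighbors, so it is not a terminal, and $Q=P'[s]-s$
is nonempty. Let $H'$ consist of $Q$, $P''$, and one more path, which is
$P+v$ if $v$ is adjacent to $A$ and $(P+v)\cup P^*$ otherwise. Then $(H',Q)$
is a state and $H'\subseteq H+v-s$. Hence
\begin{equation}\label{eq:swap}
\kappa(H')+\bar w(s)<\ba(v).
\end{equation}

Now let $F=T_{v^+}$. No vertex $y\in F$ has a neighbor on $P$ or on $Q$,
since $(H,P,y)$ or $(H',Q,y)$ would be a better position. Each nonterminal
vertex of $R-v$ has such a neighbor, so $F$ is disjoint from $R$.

Suppose that $s$ has no neighbor in $F$. Then (ii) fails, so $s$ is not a
tip, and $v$ is the only vertex of $R$ with neighbors in the connected set
$F\cup A\cup P''$. By Lemma~\ref{lem:find}(1), $H\cup T_v\cup A$ contains a
sapling. But $\kappa(H)<\bs(v)$ and Lemma~\ref{lem:trunc}(2) give
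$\kappa(H\cup T_v\cup A)<\theta$, a contradiction.

So $s$ has a neighbor in $F$. As $s$ is also adjacent to $v$ and $T$ is an
induced tree, $s$ is outer. Its neighbor in $F$ is $q^+$ for an inner vertex
$q$ of $T_v$, so $\alpha(s)\ge\alpha(q)\ge\alpha(v)$ by Condition~\ref{S4}.
By~\eqref{eq:swap} and Condition~\ref{S2}, the tip $u$ of $Q$ satisfies
$\kappa(H')<\ba(s)-w(s)\le\bt(u)$. Since $H'$ has fewer outer vertices than
$H$, this contradicts the claim. Lemma~\ref{lem:prefix} is proved.\qed

\section{Proving Lemma~\ref{lem:exist}}\label{sec:exist}

We construct a fixed point that is a schedule unless a certain digraph has a
cycle. Such a cycle is the analogue of a negative cycle in a residual
network. We then reroute $T$ along it, one vertex at a time, and reach a
contradiction.

\subsection{A fixed point}

Let $K=1+w(V(G))$. Given a value $\alpha(v)\in[-K,0]$ for each outer $v$,
define the remaining times as follows. Put $\sigma(c)=0$. Going from $c$
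towards the terminals, put $\tau(q)=\sigma(q^+)$ and, if $q$ is inner,
\[
\alpha(q)=\min\bigl(\{\tau(q)\}\cup
\{\alpha(v):v\text{ is an outer neighbor of }q^+\}\bigr),
\qquad \sigma(q)=\alpha(q)-w(q).
\]
Define $\tau$ on the outer vertices by Condition~\ref{S3}. Then extend
$\sigma$ to the outer vertices by
\[
\sigma(v)=\min\bigl(\{0\}\cup\{\tau(u):u\text{ is a neighbor of }v\}\bigr).
\]
All these numbers are nondecreasing functions of the given values. By the
Knaster--Tarski theorem~\cite{Tarski}, a nondecreasing map from a product of
closed intervals to itself has a fixed point. So the values can be chosen
such that
\[
\alpha(v)=\max\bigl(-K,\ \min(0,\ \sigma(v)+w(v))\bigr)
\qquad\text{for each outer }v.
\]
Conditions~\ref{S1}, \ref{S3}, and~\ref{S4} hold by construction, and so does
\begin{equation}\label{eq:edge}
\tau(x)\ge\sigma(y)\qquad
\text{for each edge $xy$ with $x\ne c$ and $y$ not a terminal.}
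\end{equation}
Condition~\ref{S2} holds at each outer $v$ with $\alpha(v)>-K$. The rest of
the section assumes for contradiction that $\alpha(v_0)=-K$ for an outer
vertex $v_0$.

\subsection{A shortest cycle}

Define a digraph on the nonterminal vertices with the following four types of
arcs, where $q$ is inner and $u,v$ are outer:
\begin{itemize}
\item a {\em retreat} $q^+\to q$, if $\alpha(q)=\tau(q)$;
\item an {\em entry} $v\to q$, if $v$ is adjacent to $q^+$ and
$\alpha(v)=\alpha(q)<\tau(q)$;
\item an {\em exit} $q^+\to v$, if $v$ is adjacent to $q$, $\alpha(v)<0$, and
$\sigma(v)=\tau(q)$;
\item a {\em step} $u\to v$, if $v$ is adjacent to $u$, $\alpha(v)<0$,
$\sigma(v)=\tau(u)$, and no exit ends at $v$.
\end{itemize}
Let $\varphi=\alpha$ on the outer vertices and $\varphi=\sigma$ on the
nonterminal vertices of $T$. An outer $v$ with $\alpha(v)<0$ has
$\alpha(v)\ge\sigma(v)+w(v)$. Hence each arc $x\to y$ satisfies
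\begin{equation}\label{eq:phi}
\varphi(y)\ge\varphi(x)+w(y)\ \text{ if $y$ is outer},\qquad
\varphi(y)=\varphi(x)-w(y)\ \text{ if $y$ is inner}.
\end{equation}
Each vertex with $\varphi<0$ has an incoming arc. Walk backwards from $v_0$.
Until a vertex repeats, \eqref{eq:phi} keeps $\varphi$ at most
$-K+w(V(G))<0$. So the digraph has a cycle. Let $C$ be a shortest one. In
particular, every arc between two vertices of $C$ is an arc of $C$.

No arc ends at $c$, and by~\eqref{eq:phi} $C$ contains an inner vertex. Let
$r$ be an inner vertex of $C$ with $\alpha(r)$ maximum, and use the truncated
weights for $\theta=\alpha(r)$. By the choice of $r$, the arc of $C$ into $r$
is an entry. Since $\alpha$ increases along steps and is unchanged along
entries, each vertex of $C$ has $\alpha\le\theta$. So $\bar w=w$ on $C$. Let
$Z=T\cup V(C)$. Each nonterminal $x\in Z-c$ satisfies
\begin{equation}\label{eq:interval}
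\sigma(x)<\alpha(x)\le\tau(x)\qquad\text{and}\qquad
\bar w(x)\le\ba(x)-\bs(x).
\end{equation}

For $x\in Z-c$ and nonterminal $y\in Z$, say that $y$ {\em follows} $x$ if
they are adjacent and $\sigma(y)=\tau(x)$. The only vertex of $T$ that an
inner vertex $y$ follows is $y^-$. Every $x\in Z-c$ has a follower. If
$x\in T$, then $x^+$ follows $x$. If $C$ leaves $x$ by a step, then the next
vertex of $C$ follows $x$. If $C$ leaves $x$ by an entry $x\to q$, then
$\tau(x)\ge\sigma(q^+)>\alpha(x)$, so $x$ has a follower in $T$ by
Condition~\ref{S3}. Two vertices of $Z-c$, possibly equal, are {\em mates} if
they have the same followers. Mates have the same value of $\tau$.

A {\em route} from $z$ is a path from $z$ to $c$ in which each vertex follows
the previous one. Since $\sigma$ increases strictly from a vertex to its
follower, each nonterminal $z\in Z$ has a route. For $z\in T$, the path $T_z$
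is one. By~\eqref{eq:interval}, each route $F$ from $z$ has
$\bar w(F)\le\theta-\bs(z)$.

\subsection{Conflicts behave like shared vertices}

A linkage $H\subseteq Z-c$ is {\em tight} if each of its nonterminal vertices
follows its predecessor, and two of its paths end at the neighbors of $c$ on
the two legs not containing $r$. The third path is {\em active}. Along each
path of a tight linkage, $\tau$ increases strictly.

\begin{lem}\label{lem:cross}
Let $H$ be a tight linkage whose active path $P$ has tip $u$. Let $y\ne c$
follow $u$, and suppose $\kappa(H)\le\bs(y)$. Then $y\notin H$ and one of the
following holds.
\begin{enumerate}[label=(\alph*)]
\item The only neighbor of $y$ in $H$ is $u$, so $H+y$ is tight.
\item The neighbors of $y$ in $H-u$ are a vertex $s$ on a nonactive path $P'$
and the successor of $s$. The vertices $s$ and $y$ are mates. Moreover,
$R=(P+y)\cup P'[s]$ has the following property.
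\begin{itemize}
\item[$(*)$] No route from a vertex $z$ with $\sigma(z)\ge\alpha(y)$ is
disjoint from $R$ and adjacent to exactly one vertex of~$R$.
\end{itemize}
\end{enumerate}
\end{lem}

\begin{proof}
The vertices of $P-u$ have $\tau<\sigma(y)$, so by~\eqref{eq:edge} they are
not adjacent to $y$. Also $y\notin P$ since $\tau(y)>\tau(u)$, and $y$ is on
no other path of $H$ since it is adjacent to $u$. By~\eqref{eq:interval},
$\kappa(H+y)\le\ba(y)\le\theta$.

Assume that (a) fails. If $y$ had neighbors on both nonactive paths, then
$H+y$ would contain a sapling centered at $y\ne c$, contradicting
Lemma~\ref{lem:trunc}(1). So $y$ has neighbors on one nonactive path $P'$ and
not on the other, $P''$. Let $s$ be its first neighbor on $P'$. Then $R$ is
an induced path between two terminals.

Suppose that a route $F$ from $z$ violates $(*)$. The set $F\cup P''$ is
connected through $c$. By Lemma~\ref{lem:find}(1), $(H+y)\cup F$ contains a
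sapling centered in $R$, which is therefore not $T$. But
$\kappa((H+y)\cup F)\le\ba(y)+\theta-\bs(z)\le\theta$. This contradiction
proves $(*)$.

Write $\{s,y\}=\{x,x'\}$ with $\tau(x)\ge\tau(x')$. Let $z$ be any follower
of $x$ and let $F$ be a route from $z$. The vertices of $F$ have
$\sigma\ge\tau(x)\ge\alpha(y)$, and only $z$ has $\sigma=\tau(x)$. The
nonterminal vertices of $R$ have $\sigma<\tau(x)$, so $F$ is disjoint from
$R$. The vertices of $R$ other than $x,x'$ have $\tau<\tau(x)$. So
by~\eqref{eq:edge} the only possible edges between $F$ and $R$ are $zx$ and
$zx'$. By $(*)$ both are present. Now~\eqref{eq:edge} gives
$\tau(x')=\tau(x)$, and $z$ follows $x'$. The roles of $x$ and $x'$ can then
be exchanged, so $s$ and $y$ are mates.

If $s$ were the tip of $P'$, then $c$ would follow both $s$ and $y$, although
the neighbors of $c$ are pairwise nonadjacent. So $s$ has a successor on
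$P'$. It follows $s$ and hence is adjacent to $y$. The later vertices of $P'$
have $\sigma>\tau(y)$, so by~\eqref{eq:edge} they are not adjacent to $y$.
\end{proof}

\subsection{Rerouting along the cycle}

List the vertices of $C$ in order as $x_1=r,x_2,\dots,x_k$. Let $S=T_{r^+}$
and $H_0=T\setminus S$. We have $\bar w(S)=0$, so $\kappa(H_0)=\theta$. The
inner vertices of $S$ have $\alpha>\theta$, so $S$ is disjoint from $C$.
Obtain $H_j$ from $H_{j-1}$ by deleting $x_j$ if it is inner and adding $x_j$
if it is outer. Then $\kappa(H_1)=\varphi(r)$, and~\eqref{eq:phi} gives
\begin{equation}\label{eq:clock}
\kappa(H_j)\le\varphi(x_j)\qquad\text{for }1\le j\le k.
\end{equation}

The {\em holder} in $H_j$ of a vertex $p\in T-c$ is $p$ itself if $p\in H_j$.
Otherwise it is the vertex $v\in H_j$ such that $v\to p$ is an entry of $C$,
if there is one. An index $j\in\{1,\dots,k\}$ is {\em good} if $C$ does not
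leave $x_j$ by an entry and the following {\em Conditions~G} hold:
\begin{enumerate}[label={\em G\arabic*:},ref=G\arabic*,leftmargin=*]
\item\label{G1} $H_j$ is a tight linkage. The tip of its active path is $x_j$
if $x_j$ is outer, and is the holder of $x_j^-$ if $x_j$ is inner.
\item\label{G2} For each entry $v\to q$ of $C$ with $v\in H_j$, the vertices
$v$ and $q$ are mates, and $q^+$ is the only neighbor $y\in T$ of $v$ with
$\sigma(y)>\alpha(v)$.
\end{enumerate}
Index $1$ is good, and index $k$ is not. We show that if $j$ is good, then so
is $j+1$ or $j+2$. This contradiction will finish the proof.

Let $j$ be good. We first observe that {\em the predecessor in $H_j$ of each
inner vertex $q\in H_j$ is the holder of $q^-$}. Indeed, $q^-\in H_0-r$. If
$q^-$ has been deleted, then $C$ does not reach it by a retreat, because $q$
has not been deleted. So $q^-$ has a holder. By Condition~\ref{G2} the holder
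is a mate of $q^-$. It is thus a neighbor of $q$ in $H_j$ with a smaller
value of $\tau$, and so it is the predecessor of $q$.

\medskip\noindent
Case~1: {\em $x_j\to x_{j+1}$ is a retreat.} Then $x_{j+1}=x_j^-$ has not
been deleted yet, so it is the tip of the active path. Deleting it leaves a
tight linkage, and by the observation $j+1$ is good.

\medskip
In the remaining cases $x_j\to x_{j+1}$ is an exit or a step, and $v=x_{j+1}$
is outer. By Conditions~G, $v$ follows the tip of the active path $P$.
By~\eqref{eq:clock}, $\kappa(H_j)\le\sigma(v)=\bs(v)$. So
Lemma~\ref{lem:cross} applies to $H_j$ and $v$.

\medskip\noindent
Case~2: {\em $C$ leaves $v$ by a step $v\to x$.} Suppose that outcome (b)
holds. Then $x$ follows the mate $s\in H_j$ of $v$. If $s\in T$, then an exit
ends at $x$, contrary to the definition of a step. If $s$ is outer, then
$s\to x$ is a step between two vertices of $C$ that is not an arc of $C$. So
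outcome (a) holds and $j+1$ is good.

\medskip\noindent
Case~3: {\em $C$ leaves $v$ by an entry $v\to q$.} Let $h\in T$ be a follower
of $v$ and let $p=h^-$. Then $\tau(p)=\sigma(h)=\tau(v)>\alpha(v)$. If $p$ is
inner, then $\alpha(p)\le\alpha(v)\le\theta$ by Condition~\ref{S4}. Hence
$p\in H_0$, and no retreat ends at $p$.

Case~3(a): {\em outcome (a) holds.} Then $H_j+v$ is tight and
$\kappa(H_j+v)\le\alpha(v)\le\bs(h)$. Suppose $p\ne r$. Then $p$ has a holder
in $H_j$. The holder is a neighbor of $h$ other than $v$, and its value of
$\tau$ is $\tau(p)<\tau(h)$. But by Lemma~\ref{lem:cross} for $H_j+v$ and
$h$, each neighbor of $h$ in $H_j$ has $\tau\ge\tau(h)$. So $p=r$.

The set $X=(H_j+v)\cup S$ is then connected, avoids $r$, and has
$\kappa(X)\le\theta$. We check that it is triangle-free. The only vertices of
$H_j\cap T$ with neighbors in $S$ are the two nonactive tips, whose only
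neighbor there is $c$. By Condition~\ref{S4}, an outer vertex of $C$ with a
neighbor in $S$ has no neighbor there except $r^+$, and has $\alpha=\theta$.
Two such vertices of $H_j+v$ are nonadjacent, as $\alpha$ increases strictly
along the paths of a tight linkage. So $X$ is triangle-free, and it contains
a sapling other than $T$. This contradicts Lemma~\ref{lem:trunc}(1).

Case~3(b): {\em outcome (b) holds}, with $s$, $P'$, and $R$ as in
Lemma~\ref{lem:cross}. We first show that $s$ is the holder of $p$. The
vertex $h$ follows $s$, so if $s\in T$ then $s=p$. Let $s$ be outer. If $C$
left $s$ by a step $s\to x$, then $v\to x$ would be a step between two
vertices of $C$ that is not an arc of $C$. So $C$ leaves $s$ by an entry
$s\to p'$. By Condition~\ref{G2}, $h$ follows $p'$, and thus $p'=p$. In
either case $s$ is the holder of $p$. Since $s$ has two neighbors, it is not
a terminal. So $p$ is inner and $\alpha(s)=\alpha(p)\le\alpha(v)$.

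Next we show that $h$ is the only neighbor $y\in T$ of $v$ with
$\sigma(y)>\alpha(v)$. Let $y$ be another one. If $y$ and $h$ were on the
same leg, then the later of the two would be $z^+$ for an inner $z$ with
$\alpha(z)>\alpha(v)$, contradicting Condition~\ref{S4}. So they are on
different legs. The vertices of the route $T_y$ have $\sigma>\alpha(v)$. The
nonterminal vertices of $R$ have $\sigma<\alpha(v)$, and the vertices of $R$
other than $s$ and $v$ have $\tau<\alpha(v)$. So $T_y$ is disjoint from $R$,
and by~\eqref{eq:edge} its neighbors in $R$ are among $s$ and $v$. It is not
adjacent to $s$. If $s=p$, this holds because $p$ is on another leg and
$p^+=h\ne c$. If $s$ is outer, it holds by Condition~\ref{G2}, since
$h\notin T_y$. Thus $T_y$ violates $(*)$, and no such $y$ exists.

Since $\sigma(q^+)=\tau(q)>\alpha(v)$, we get $q^+=h$ and $q=p$. The arc of
$C$ into $q$ starts at $v\notin H_j$, so the holder $s$ of $q$ is $q$ itself.
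In particular $q\ne r$, so $j+2\le k$ and $x_{j+2}=q$. The set
$H_{j+2}=H_j+v-q$ is a tight linkage. In it, $P+v$ continues along the part
of $P'$ after $q$, and $P'[q]-q$ is the active path. By the observation, the
tip of that path is the holder of $q^-$. We have just verified
Condition~\ref{G2} for the entry $v\to q$. So $j+2$ is good.

\medskip
This completes the proof of Lemma~\ref{lem:exist}, and with it the proofs of
Theorems~\ref{thm:main} and~\ref{thm:sweep}.\qed

\section{Lightest thetas, pyramids, and beetles}\label{sec:apps}

We follow the reductions of~\cite[\S6.1]{LLT}. Let $b_1,b_2,b_3$ be pairwise
nonadjacent vertices of a graph $J$. A {\em tripod} of $J$ is an induced tree
whose leaves are exactly $b_1,b_2,b_3$.

\begin{lem}\label{lem:tripod}
A minimum-weight tripod of an $n$-vertex graph $J$ can be found, or shown not
to exist, in $O(n^5\log n)$ time.
\end{lem}

\begin{proof}
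Obtain $J^*$ from $J$ by making the neighborhood of each $b_i$ a clique. A
tripod of $J$ contains exactly one neighbor of each $b_i$, so it is an
induced tree of $J^*$. Conversely, an induced tree of $J^*$ containing
$b_1,b_2,b_3$ has exactly one neighbor of each $b_i$, because it has no
triangle. So it uses no added edge, and if it is minimal then it is a tripod
of $J$. Apply Theorem~\ref{thm:main} to $J^*$ and repeatedly delete leaves
other than $b_1,b_2,b_3$.
\end{proof}

A {\em pyramid} is an induced subgraph formed by a triangle $b_1b_2b_3$ and a
tree whose leaves are exactly $b_1,b_2,b_3$, and having no other triangle. A
{\em beetle} is an induced subgraph formed by a cycle $b_1b_2b_3b_4$ with the
single chord $b_2b_4$ and a tree that avoids $b_4$ and whose leaves are
exactly $b_1,b_2,b_3$.

\begin{proof}[Proof of Theorem~\ref{thm:apps}]
For thetas, try each of the $O(mn^2)$ choices of a vertex $b$ and three
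pairwise nonadjacent neighbors $b_1,b_2,b_3$. Obtain $J$ by deleting $b$ and
its other neighbors. The thetas in which $b$ has these three neighbors are
exactly the tripods of $J$ with $b$ added.

For pyramids, try each of the $O(mn)$ triangles $b_1b_2b_3$. Obtain $J$ by
deleting its three edges and all other vertices with at least two neighbors
in it. The pyramids on this triangle have the same vertex sets as the tripods
of $J$.

For beetles, try each of the $O(m^2)$ choices of $b_1,\dots,b_4$. Obtain $J$
by deleting $b_4$, its neighbors other than $b_1,b_2,b_3$, and the edges
$b_1b_2$ and $b_2b_3$. The vertex sets of the beetles for this choice are
exactly those of the tripods of $J$ with $b_4$ added.

In each case, apply Lemma~\ref{lem:tripod} to every choice and keep the
lightest result.
\end{proof}

\section{Concluding remarks}\label{sec:end}

A minimum-weight induced tree through three terminals can be found in
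strongly polynomial time, and so can a minimum-weight theta. Two questions
remain. The first is the running time, which is far above the near-linear
bound for the decision problem~\cite{LLT}. Our algorithm searches all triples
of tips because it does not know the schedule, so computing a schedule
directly could be much faster. The second is the minimum-weight problem for a
fixed number $k\ge4$ of terminals, which we do not settle. Our proofs use the
fact that once two of the three paths have merged and continue as one, any
contact between that continuation and the remaining path completes a tree.
This fails for four terminals.

\end{document}
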